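\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\nilp}{nilp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}

\title[Nagai's theorem on monodromies]{On Nagai's theorem on the monodromies of irreducible symplectic K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nagai proved that, in a good degeneration of irreducible symplectic
$2n$-folds, the monodromy on $H^{2k}$ ($k\leqslant n$) is either trivial
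or has index of unipotency at least $k$. We give a one-page proof which
examines the lowest degree in which the monodromy is non-trivial. It uses
only linear algebra and the classical Hodge theory of one smooth fiber.
\end{abstract}

\maketitle

\section*{Introduction}

The second cohomology of an irreducible symplectic manifold governs much
of its geometry. When such a manifold degenerates, one therefore expects
the monodromy on $H^2$ to constrain the monodromies in higher degrees.
Nagai made this expectation precise and proved the following result
(\cite{Na}, Theorem 5.3).

\begin{theorem*}[See Theorem \ref{main}]
For a good degeneration of irreducible symplectic $2n$-folds, write $N_j$
for the logarithm of the monodromy on the $j$-th cohomology of a smooth
fiber. If $1\leqslant k\leqslant n$ and $N_{2k}^k=0$, then $N_{2k}=0$.
\end{theorem*}

The purpose of this article is to give an elementary proof. Of the
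degeneration, the proof uses only that the monodromy is unipotent and fixes
a K\"ahler class. Thus the application to the singular fiber
(\cite{Na}, Corollary 5.7) follows for every semi-stable model.

\begin{corollary*}[Corollary \ref{dual}]
If a semi-stable degeneration of irreducible symplectic $2n$-folds has
non-trivial monodromy, then the dual complex of its singular fiber has
dimension at least $n$.
\end{corollary*}

The theorem results from two implications,
\[
\text{(a)}\quad N_2\neq 0\ \Rightarrow\ N_{2k}^k\neq 0,
\qquad\qquad
\text{(b)}\quad N_2=0\ \Rightarrow\ N_{2k}=0 .
\]
In \cite{Na} and in the later literature, (a) is deduced from the theorem
of Verbitsky \cite{V1,Bo} that $\Sym^kH^2$ injects into $H^{2k}$. For (b),
Nagai applies limit mixed Hodge structures and the Clemens--Schmid sequence
to the logarithmic symplectic form. Koll\'ar, Laza, Sacc\`a and Voisin
(\cite{KLSV}, Corollary 3.2) obtain (b) for all projective degenerations,
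using the global Torelli theorem and the surjectivity of the period map.

The shortest earlier route to (b) that we know, and the closest to ours, is
that of Soldatenkov (\cite{So}, Corollary 3.6). It also dispenses with a
good model, and rests on the following argument of Verbitsky (\cite{V2},
proof of Theorem 3.5 (iii)). An automorphism of the cohomology ring which
is trivial on $H^2$ commutes with the Looijenga--Lunts--Verbitsky algebra
\cite{LL,V1}. Because hyper-K\"ahler metrics exist, this algebra determines
the Hodge decomposition. The automorphism therefore preserves a definite
form.

We keep Verbitsky's idea of playing the preservation of Hodge types against
the Hodge--Riemann relations, but we work only in the lowest degree $m$
with $N_m\neq 0$. There, a non-zero class in both the image and the kernel
of $N_m$ is automatically primitive and isotropic, so it cannot have pure
Hodge type. This one observation yields both implications. If $m>2$, then
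$N_m$ preserves Hodge types, which is a contradiction. If $m=2$, then a
real class of this kind has a non-zero $(2,0)$-part, so its $k$-th power
does not vanish. We need no mixed Hodge structures, no Torelli theorem
(local or global), no hyper-K\"ahler metric, and no structure theorem for
the cohomology ring.

The Hodge types are controlled by the Lefschetz property of the symplectic
form, a piece of pointwise linear algebra due to Fujiki \cite{Fu}. It is
known that this property recovers the Hodge filtration from the symplectic
class (see Harder \cite{Ha}, Proposition 2.7), and Lemma \ref{type} below
is a form of that fact. Harder and Huybrechts--Mauri \cite{HM} have used
the same property to bound the unipotency from above.

\medskip\noindent{\it Plan of the article.}
In \S 1 we fix the notation and state the classical facts to be used.
Two examples in \S 2 show the role of irreducibility. The theorem and its
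corollary are proved in \S 3, which does not depend on \S 2.

\section{Definitions and notations}

\subsection*{Symplectic K\"ahler manifold}

\begin{definition}[\cite{Be}]
A compact K\"ahler manifold $Y$ of dimension $2n$ is \emph{irreducible
symplectic} if it is simply connected and
$H^0(Y,\Omega^2_Y)=\mathbb C\sigma$, where $\sigma^n$ vanishes nowhere.
\end{definition}

We fix such a $Y$ and write $H^j=H^j(Y,\mathbb C)$ and
$H^{p,q}=H^q(Y,\Omega_Y^p)$. These spaces are zero when an index is out of
range. The cohomology class of the form $\sigma$ is again denoted by
$\sigma$. Besides Poincar\'e duality and the Hodge decomposition, we use
two facts. The first is part of the Hodge--Riemann relations.

\begin{proposition}[\cite{Vo}, Theorem 6.32]\label{HR}
Let $\omega$ be a K\"ahler class, and let $y\in H^{p,q}$ with
$m=p+q\leqslant 2n$. If $\omega^{2n-m+1}y=0$ and
$\omega^{2n-m}y\bar y=0$, then $y=0$.
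\end{proposition}

\begin{proposition}[Fujiki \cite{Fu}]\label{Lef}
For $p\leqslant n$, multiplication by $\sigma^{n-p}$ is an isomorphism
$H^{p,q}\to H^{2n-p,q}$.
\end{proposition}

\begin{proof}
It is enough to see that the bundle map
$\sigma^{n-p}\wedge:\Omega_Y^p\to\Omega_Y^{2n-p}$ is bijective at each
point. In a suitable basis of the cotangent space,
$\sigma=\sum_{i=1}^n e_i\wedge f_i$. On the exterior algebra of
$\langle e_i,f_i\rangle$, multiplication by $e_i\wedge f_i$ is the raising
operator of an $\mathfrak{sl}_2$-action in which $j$-forms have weight
$j-1$. On the tensor product of these $n$ algebras, the raising operator is
$\sigma\wedge$ and $p$-forms have weight $p-n$. Its $(n-p)$-th power maps
the space of weight $p-n$ bijectively onto that of weight $n-p$.
\end{proof}

\subsection*{Degeneration and monodromy}

\begin{definition}[\cite{Na}]
A \emph{degeneration} of $Y$ is a proper flat morphism
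$\pi:\mathcal X\to\Delta$ from a normal K\"ahler space to the unit disk,
smooth away from $0$, with $\mathcal X_t=Y$ for some $t\neq 0$. It is
\emph{semi-stable} if $\mathcal X$ is smooth and $X=\mathcal X_0$ is a
reduced divisor with simple normal crossings. It is \emph{good} if,
moreover, $\Omega^2_{\mathcal X/\Delta}(\log X)$ has a global section whose
$n$-th power vanishes nowhere.
\end{definition}

The monodromy $T=\bigoplus T_j$ on $H^*=\bigoplus H^j$ is induced by a
diffeomorphism of $Y$, so it is a real automorphism of the graded ring
$H^*$. It fixes the K\"ahler class $\omega\in H^2$ obtained by restriction
from the total space. When $T$ is unipotent, we put
$N=\bigoplus N_j=\log T$. This operator is nilpotent, and for all
$x,z\in H^*$ we have
\begin{equation}\label{N}
N(xz)=(Nx)z+x(Nz),\qquad N\bar x=\overline{Nx},\qquad N\omega=0 .
\end{equation}
For the first identity (cf.\ \cite{HM}, Lemma 2.1), note that
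$e^{sN}(xz)=(e^{sN}x)(e^{sN}z)$ for every integer $s$. Both sides are
polynomials in $s$, and we compare their linear terms. For a nilpotent
operator $A$, we write $\nilp(A)$ for the least $l\geqslant 0$ such that
$A^{l+1}=0$.

Suppose that $\pi$ is semi-stable. Let $r$ be the dimension of the dual
complex of $X$, so that $r+1$ is the largest number of components through
one point. The classical monodromy theorem \cite{La,C} states that
\begin{equation}\label{mon}
(T_j-I)^{\min(j,r)+1}=0 .
\end{equation}
In particular, $N$ is defined for every good degeneration, and
$\nilp(N_j)\leqslant j$.

\section{Example: fourfolds built from K3 surfaces}

Let $\mathcal S\to\Delta$ be a projective good degeneration of K3 surfaces
of type II. The logarithm $N'$ of its monodromy satisfies $N'\neq 0$ and
$(N')^2=0$.

\begin{example}[\cite{Na}, Proposition 2.2 and Theorem 4.3]
A small resolution of $\Hilb^2(\mathcal S/\Delta)$ is a good degeneration
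of irreducible symplectic fourfolds with $\nilp(N_4)=2$. So the lower bound
in the theorem is attained.
\end{example}

\begin{example}
Let $S'$ be a fixed K3 surface. The family $\mathcal S\times S'\to\Delta$
satisfies all the conditions for a good degeneration, except that its
smooth fibers have $h^{2,0}=2$. Here $N=N'\otimes I$, and
$H^4(\mathcal S_t\times S')$ contains $H^2(\mathcal S_t)\otimes H^2(S')$.
Hence $N_4\neq 0$, although $N_4^2=0$.
\end{example}

The fibers in the second example carry non-zero holomorphic $2$-forms whose
square is zero. The last step of the proof below uses exactly the absence
of such degenerate forms.

\section{Monodromy in the lowest non-trivial degree}

We prove Nagai's theorem in the following form.

\begin{theorem}\label{main}
Let $\pi:\mathcal X\to\Delta$ be a degeneration of an irreducible
symplectic $2n$-fold with unipotent monodromy, and let
$1\leqslant k\leqslant n$. If $N\neq 0$, then $N_{2k}^k\neq 0$.

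In particular, for a good degeneration, $N_{2k}^k=0$ implies $N_{2k}=0$,
and $\nilp(N_{2k})\in\{0,k,k+1,\dots,2k\}$.
\end{theorem}

Assume that $N\neq 0$, and let $m$ be the smallest integer with
$N_m\neq 0$. A nilpotent operator on a line is zero, so $N_0=N_{4n}=0$.
Since also $H^1=0$, we have $m\geqslant 2$. The proof rests on two lemmas
about $N_m$.

\begin{lemma}\label{pure}
Let $x\in H^m$ and $y=Nx$. If $Ny=0$ and $y$ lies in a single $H^{p,q}$,
then $y=0$.
\end{lemma}

\begin{proof}
Let $j>4n-m$. For $u\in H^j$ and $z\in H^{4n-j}$, we have $Nz=0$ by the
minimality of $m$, and so $(Nu)z=N_{4n}(uz)=0$. By Poincar\'e duality,
$N_j=0$. In particular $m\leqslant 2n$ and $N_{4n-m+2}=0$. As
$N\omega=N\bar y=0$, we obtain
\begin{align*}
\omega^{2n-m+1}y&=N_{4n-m+2}(\omega^{2n-m+1}x)=0,\\
\omega^{2n-m}y\bar y&=N_{4n}(\omega^{2n-m}x\bar y)=0 .
\end{align*}
Proposition \ref{HR} gives $y=0$.
\end{proof}

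\begin{lemma}\label{type}
If $m>2$, then $N(H^{p,q})\subset H^{p,q}$ whenever $p+q=m$.
\end{lemma}

\begin{proof}
By the minimality of $m$, the derivation $N$ kills $\sigma$ and $H^{m-2}$,
hence $\sigma^jH^{m-2}$ for all $j$. Let $x\in H^{p,q}$. If $p>n$,
Proposition \ref{Lef} shows that
$x\in\sigma^{p-n}H^{2n-p,q}\subset\sigma H^{m-2}$, so $Nx=0$.
If $p\leqslant n$, the same proposition shows that
\[
\sigma^{n-p+1}x\in H^{2n-p+2,q}=\sigma^{n-p+2}H^{p-2,q},
\]
so $\sigma^{n-p+1}Nx=N(\sigma^{n-p+1}x)=0$. It also shows that
$\sigma^{n-p+1}$ is injective on $H^{p',q'}$ for $p'<p$, because
$n-p+1\leqslant n-p'$. In either case, every non-zero Hodge component of
$Nx$ has a type $(p',q')$ with $p'\geqslant p$. Applying this to $\bar x$
gives $q'\geqslant q$ as well. Since $p'+q'=p+q$, the lemma follows.
\end{proof}

\begin{proof}[Proof of the Theorem]
Suppose that $m>2$. By Lemma \ref{type}, $N_m$ restricts to a non-zero
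nilpotent endomorphism of some $H^{p,q}$. There is then an $x\in H^{p,q}$
with $Nx\neq 0$ and $N^2x=0$, contrary to Lemma \ref{pure}. Hence $m=2$.

Since $N_2$ is real, nilpotent and non-zero, there is an
$x\in H^2(Y,\mathbb R)$ with $y=Nx\neq 0$ and $Ny=0$. As $y$ is real and
$H^{2,0}=\mathbb C\sigma$, we can write
\[
y=c\,\sigma+\eta+\bar c\,\bar\sigma
\qquad (c\in\mathbb C,\ \eta\in H^{1,1}).
\]
Lemma \ref{pure} forces $c\neq 0$. By the Leibniz rule in \eqref{N},
\[
N_{2k}^k(x^k)=k!\,y^k .
\]
The $(2k,0)$-component of this class is $k!\,c^k\sigma^k$, which is
non-zero because $k\leqslant n$. Thus $N_{2k}^k\neq 0$.

For a good degeneration, $T$ is unipotent and $\nilp(N_{2k})\leqslant 2k$
by \eqref{mon}, so the remaining assertions follow.
\end{proof}

\begin{remark}
The same computation gives the inequality
$\nilp(N_{2k})\geqslant k\cdot\nilp(N_2)$ of \cite{Na}, Lemma 3.3, without
Verbitsky's theorem. If $l=\nilp(N_2)\geqslant 1$, choose a real $x\in H^2$
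with $y=N^lx\neq 0$. Then $y^k\neq 0$ as above, and
$N^{kl}(x^k)=\frac{(kl)!}{(l!)^k}\,y^k$. We do not address the opposite
inequality, which is the remaining content of Nagai's conjecture
(\cite{Na}, Conjecture 5.1).
\end{remark}

\begin{corollary}\label{dual}
Let $\pi:\mathcal X\to\Delta$ be a semi-stable degeneration of an
irreducible symplectic $2n$-fold with $T\neq I$. Then the dual complex of
the singular fiber has dimension $r\geqslant n$.
\end{corollary}

\begin{proof}
We have $N^{r+1}=0$ by \eqref{mon}, whereas $N_{2n}^n\neq 0$ by Theorem
\ref{main}.
\end{proof}

For projective minimal dlt models more is known: by \cite{KLSV}, the dual
complex has dimension exactly $n\cdot\nilp(N_2)$.

\end{document}
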